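\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\eproof}{\rule{0.2cm}{0.2cm}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bu}{\mathbf{u}}

\begin{document}

\title{Domains of attraction of symmetric $(q,\alpha)$-stable distributions\\
and the existence of stationary $q$-independent sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $(q,\alpha)$-stable distributions were introduced by Umarov, Tsallis,
Gell-Mann and Steinberg as attractors of sums of $q$-independent random
variables whose density has an exact power tail. For $1<q<2$ we prove that
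these distributions exist for all $\alpha\in(0,2]$ and are the only
$q$-limits in the symmetric case, and we find necessary and sufficient
conditions for attraction to them. We then determine which $q$-Fourier
transforms belong to $q$-independent sequences. Whenever such a sequence
exists, it can be chosen strictly stationary and such that every finite
subfamily is $q$-independent. Finally, we show that the closure of the set
of scaling limits of stationary $q$-independent sequences is an explicit
class of self-similar processes. We also formulate some conjectures.
\end{abstract}

\maketitle

\section{Introduction}

Nonextensive statistical mechanics \cite{Tsallis} has motivated a search for
limit theorems for strongly correlated random variables. In paper \cite{UTS}
the Fourier transform and the ordinary product were replaced by the
$q$-Fourier transform $F_q$ and the $q$-product. This led to the notion of
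$q$-independence and to a $q$-central limit theorem. Paper \cite{UTGS}
extended the approach to heavy tails. Its main result (Theorem IV.3 there)
concerns $q$-independent variables $X_n$ with a common symmetric density in
the class
\[
H_{q,\alpha}=\{f:\ f(x)\sim C|x|^{-\frac{1+\alpha}{1+\alpha(q-1)}},\
|x|\to\infty\},\qquad 0<\alpha<2 .
\]
It states that the sums $S_N=X_1+\dots+X_N$ satisfy, for a suitable $c>0$,
\begin{equation}\label{old}
F_q\big[S_N/(cN)^{H}\big](\xi)\to e_q^{-|\xi|^\alpha},
\qquad H=\frac1{\alpha(2-q)} .
\end{equation}
A distribution with $q$-Fourier transform $e_q^{-\beta|\xi|^\alpha}$,
$\beta>0$, is called $(q,\alpha)$-stable.

The tail condition in this theorem is only sufficient, and the existence of
both the limit distribution and the sequence $X_n$ is presupposed. Hilhorst
\cite{Hilhorst} showed that $F_q$ is not injective, and asked whether
$q$-independence can be realized in any nontrivial way. Umarov and Tsallis
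\cite{UT} argued that the weak limit is unique for $\alpha=2$, under an
additional assumption on the densities of the sums, and posed the case
$\alpha<2$ as an open problem. Recently S\'andor, Santos Lima, Honti and
Tsallis \cite{Sandor} proved injectivity on a class of densities for which
$xf(x)^{q-1}$ increases, and derived a Mellin--Barnes representation of the
stable density. Positivity of that representation remains a condition in
their Theorem 2.

In the present work we obtain the following results for all $1<q<2$.
\begin{enumerate}
\item The $(q,\alpha)$-stable distributions exist for $0<\alpha\le2$, and no
other $q$-limits occur for a symmetric density $f$. The sums have a
$q$-limit if and only if $X_1f(X_1)^{q-1}$ lies in a classical domain of
attraction (Proposition \ref{stable}, Theorem \ref{domain}).
\item A symmetric density shares its transform $\phi$ with the terms of a
$q$-independent sequence if and only if all $q$-product powers of $\phi$ are
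transforms of densities. The sequence can then be chosen stationary, with
the $q$-product rule holding for the sum over \emph{every} finite set of
indices (Theorem \ref{existence}). This answers Hilhorst's question.
\item The scaling limits of symmetric stationary $q$-independent sequences
are dense in the class of symmetric $H$-self-similar processes with
stationary increments whose marginal is majorized by the stable law, and
they all belong to this class (Theorem \ref{limits}). The uniqueness problem
of \cite{UT} has a negative answer for every $\alpha<2$ (Proposition
\ref{levy}).
\end{enumerate}

The last two results rest on Theorem \ref{flex}, which allows one to
prescribe the $q$-Fourier transforms of all subset sums of a stationary
sequence at once, subject to an inequality. Its proof inserts oscillations
one at a time, as in convex integration \cite{MS}. The oscillations are
Riesz products \cite{Zygmund} with a common random phase, chosen so that
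each changes the law of one subset sum and of its translates only. The
inequality is a weighted Hardy--Littlewood--P\'olya majorization, whose
relation to rearrangements is due to Ryff \cite{Ryff}. The variable
$xf(x)^{q-1}$ already appears in \cite{Hilhorst,Sandor}, and the gamma
representation of the $q$-exponential is familiar from superstatistics
\cite{BC}.

\section{Preliminaries and auxiliary results}

\subsection{The $q$-product and the $q$-Fourier transform}

Throughout, $1<q<2$ and $m=1/(q-1)>1$. A density always means a probability
density. In this notation
\[
e_q^x=(1-x/m)^{-m},\qquad \ln_qx=m(1-x^{-1/m}),\qquad
x\otimes_qy=e_q^{\ln_qx+\ln_qy}\quad(0<x,y\le1).
\]
If $X$ has the density $f$, then
\[
F_q[X](\xi)=F_q[f](\xi)=\int f(x)\,e_q^{i\xi xf(x)^{q-1}}dx,
\qquad F_q[aX](\xi)=F_q[X](a^{2-q}\xi)\quad(a>0).
\]
Let $G$ be a gamma variable with shape $m$ and mean $1$, and let
$\mathcal N$ be standard normal. Both are taken independent of all other
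variables. Since $\E e^{isG}=e_q^{is}$, we have
\begin{equation}\label{gamma}
F_q[f](\xi)=\E\,e^{i\xi GY_f},\qquad Y_f=Xf(X)^{q-1}.
\end{equation}
Further, denote
\[
w(dx)=|x|^{-m}dx,\qquad h_f(x)=|x|^mf(x),
\]
so that $f\,dx=h_f\,dw$ and $|Y_f|^m=h_f(X)$.

\subsection{The range of $F_q$ on symmetric densities}

\begin{proposition}\label{range}
(a) A function $\phi$ is the $q$-Fourier transform of a symmetric density if
and only if $\phi(\xi)=\E e^{i\xi GY}$ for a symmetric $Y$ with
$\Pr(Y=0)=0$.

(b) For any density, $F_q[f]$ determines the law of $|Y_f|$. If
$F_q[f_N]\to F_q[f]$ pointwise, then $|Y_{f_N}|$ converges weakly to
$|Y_f|$.
\end{proposition}

{\it Proof.} (a) Necessity is (\ref{gamma}). Given $Y$, put
$U(t)=\E[|Y|^{-m};|Y|^m>t]\le 1/t$. The function
$u(x)=2|x|^{1-m}/(m-1)$ carries $w$ to Lebesgue measure on $(0,\infty)$.
Hence $h(x)=\inf\{t>0:U(t)\le u(x)\}$ satisfies $w\{h>t\}=U(t)$. It follows
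that $\int_{h>0}\varphi(h)h\,dw=\E\varphi(|Y|^m)$ for Borel $\varphi\ge0$.
Thus $f=h|x|^{-m}$ is a symmetric density and $Y_f$ has the law of $Y$.

(b) For real $s$ we have $\E|GY_f|^{is}=\E G^{is}\,\E|Y_f|^{is}$ and
$\E G^{is}\ne0$. Since $GY_f$ has no atom at $0$, both claims follow from
the uniqueness and continuity theorems applied to $\log|Y_f|$. \eproof

The density built in (a) has $h_f$ nondecreasing in $|x|$. In the smooth
case it is the inverse used in \cite{Sandor}. The next proposition supplies
the positivity needed to apply it to the stable transforms.

\begin{proposition}\label{stable}
Let $\sigma\ne0$ be a finite measure on $(0,2]$ and
$\psi(\xi)=\int|\xi|^a\sigma(da)$. Then $e_q^{-\psi}$ is the $q$-Fourier
transform of a symmetric density. In particular, $(q,\alpha)$-stable
distributions exist for all $0<\alpha\le2$.
\end{proposition}

{\it Proof.} First we treat the exponent $2$. Let $\Pi$ be a compound
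Poisson variable with the finite L\'evy measure
\[
\frac{(e^{-x/2}-e^{-mx/2})(1-e^{-mx/2})}{x(1-e^{-x})}\,dx,\qquad x>0,
\]
which is positive because $m>1$. Write $(a)_s=\Gamma(a+s)/\Gamma(a)$.
Malmst\'en's formula
\[
\log(a)_s=\int_0^\infty\Big[se^{-x}-e^{-ax}\frac{1-e^{-sx}}{1-e^{-x}}\Big]
\frac{dx}x
\]
gives $\E e^{-s\Pi}=(m)_s(\frac12)_s\big/(\frac m2)_s(\frac{m+1}2)_s$ for
$s\ge0$ (compare \cite{KP}). Let $Y_2=\pm e^{-\Pi/2}$ with an independent
fair sign. By the duplication formula,
$\E|mGY_2|^{2s}=4^s(m)_s(\frac12)_s=\E|\sqrt{2mG}\,\mathcal N|^{2s}$.
Therefore
\begin{equation}\label{two}
\E e^{i\xi mGY_2}=(1+\xi^2)^{-m}.
\end{equation}

Now write $A(z)=1+m^{-1}\int z^{a/2}\sigma(da)=\int_{[0,1]}z^b\nu(db)$. We
claim that
\begin{equation}\label{mean}
A(z)^{-m}=\E(1+z\Lambda)^{-m},\qquad z>0,
\end{equation}
for a random variable $\Lambda>0$. This is clear if $\sigma$ is concentrated
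at $2$. Otherwise $\Theta(t)=\pi^{-1}\arg A(-t+i0)$ lies in $(0,1)$,
$\Theta(0+)=0$, and
\[
\pi t\,\Theta'(t)=\frac1{2|A(-t+i0)|^2}\iint(b-b')\sin\pi(b-b')\,
t^{b+b'}\nu(db)\nu(db')\ge0 .
\]
The function $A$ is a complete Bernstein function with $A(0)=1$. Its
exponential representation \cite[Theorem 6.10]{SSV} therefore reads
\[
\log A(z)=\int_0^\infty\frac{z\,\Theta(t)}{t(t+z)}\,dt
=\int_0^\infty\log(1+z/t)\,d\Theta(t).
\]
Complete $d\Theta$ to a probability measure by an atom at $t=\infty$, and
let $\Xi$ be the gamma random measure with shape $m\,d\Theta$. Then
$A(z)^{-m}=\E\exp(-z\int t^{-1}\Xi(dt))$. The total mass of $\Xi$ has the
law of $mG$ and is independent of the normalized measure. So (\ref{mean})
holds with $\Lambda$ the mean of $1/t$ under the normalized measure. This is
the usual link between gamma convolutions and Dirichlet means \cite{JRY}.
Also $0<\Lambda<\infty$, since $A(\infty)=\infty$ and $A(0+)=1$.

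Take $\Lambda$ independent of $Y_2$. By (\ref{two}) and (\ref{mean}),
$Y=mY_2\sqrt\Lambda$ satisfies
$\E e^{i\xi GY}=A(\xi^2)^{-m}=e_q^{-\psi(\xi)}$, and Proposition \ref{range}
applies. \eproof

\subsection{Majorization of densities}

For a probability measure $\mu$ on $\R$ and $t>0$ define
\begin{equation}\label{Phi}
\Phi_\mu(t)=\sup_\varphi\Big\{\int\varphi\,d\mu-t\int\varphi\,dw\Big\},
\end{equation}
where $\varphi:\R\to[0,1]$ is Borel, $w$-integrable and zero at the origin.
By regularity of measures it suffices to take $\varphi$ continuous with
compact support in $\R\setminus\{0\}$. We also use a density or a random
variable as the subscript. If $\mu$ has the absolutely continuous part
$g\,dx$ and the singular part $\mu_s$, then
\begin{equation}\label{Phi2}
\Phi_\mu(t)=\int(g-t|x|^{-m})_+\,dx+\mu_s(\R\setminus\{0\}).
\end{equation}
For a density $g$ this gives
\begin{equation}\label{Phi3}
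\Phi_g(t)=\int(h_g-t)_+\,dw=\E(1-t|Y_g|^{-m})_+,\qquad
1-\Phi_g(t)=\int\min(g,t|x|^{-m})\,dx .
\end{equation}

\begin{definition}
A density $g$ is strictly majorized by a density $f$, written $g\prec f$, if
there is $\delta\in(0,1]$ such that $\Phi_{g'}\le\Phi_f$ for every density
$g'$ with $|g'-g|\le\delta g$.
\end{definition}

\begin{proposition}\label{facts}
(a) $\Phi_\mu(t)$ is convex and weakly lower semicontinuous in $\mu$.
Moreover, $|\Phi_g-\Phi_{g'}|\le\|g-g'\|_1$ and
$\Phi_{aX}(t)=\Phi_X(a^{1-m}t)$ for $a>0$.

(b) For a density $g$, the function $\Phi_g$ is convex, decreases from $1$
to $0$, and has the right derivative $-w\{h_g>t\}\in[-1/t,0]$.

(c) If $\mu$ and the density $f$ are symmetric and $\Phi_\mu=\Phi_f$, then
$\mu$ has a density with $q$-Fourier transform $F_q[f]$.

(d) Given $\mu$, $t$ and $\epsilon>0$, there is $R$ such that
$\Phi_{\mu'}(t)\ge\Phi_\mu(t)-\epsilon$ whenever the characteristic
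functions of $\mu'$ and $\mu$ agree on $[-R,R]$.

(e) Let $g\prec f$ with the constant $\delta$, and let $g^\circ\le2g$ be a
density with $\Phi_{g^\circ}\le\Phi_f$. Then $g'\prec f$ for every density
$g'$ with $|g'-\frac12(g+g^\circ)|\le\delta g/4$.
\end{proposition}

{\it Proof.} Parts (a) and (b) follow from (\ref{Phi})--(\ref{Phi3}) and
$\int h_g\,dw=1$.

(c) Letting $t\to\infty$ and then $t\to0$ in (\ref{Phi2}) shows that $\mu$
has a density $g$. The derivative of $\Phi_g$ gives
$w\{h_g>t\}=\E[|Y_g|^{-m};|Y_g|^m>t]$, and hence the law of $Y_g$.

(d) Otherwise L\'evy's continuity theorem would contradict lower
semicontinuity.

(e) Let $g''$ be a density with $|g''-g'|\le\delta g'/8$. Since $g'\le2g$,
the function $\tilde g=2g''-g^\circ$ satisfies $|\tilde g-g|\le\delta g$ and
is a density. By convexity,
$\Phi_{g''}\le\frac12(\Phi_{\tilde g}+\Phi_{g^\circ})\le\Phi_f$. \eproof

\section{Domains of attraction of $(q,\alpha)$-stable distributions}

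For a nonempty finite set $I$ of indices write $S_I=\sum_{n\in I}X_n$.

\begin{definition}
Let the $X_n$ have a common symmetric density $f$ with
$\phi=F_q[f]>0$, and put $\psi=-\ln_q\phi$. The sequence is $q$-i.i.d. if
every $S_N$ has a density and
\[
F_q[S_N]=\phi\otimes_q\dots\otimes_q\phi=e_q^{-N\psi}.
\]
It is mutually $q$-independent if every $S_I$ has a density and
$F_q[S_I]=e_q^{-|I|\psi}$.
\end{definition}

The first notion is that of \cite{UTGS}; we assume $\phi>0$ so that the real
$q$-product is defined. The second notion is stronger, and implies the
$q$-product rule for sums over any disjoint sets. As in \cite{UTGS}, $Z_N$
is $q$-convergent to a variable $Z$ with a density if $F_q[Z_N]\to F_q[Z]$
locally uniformly. Denote
\[
T(y)=\int_{|x|f(x)^{q-1}>y}f(x)\,dx,\qquad
M(y)=\int_{|x|f(x)^{q-1}\le y}x^2f(x)^{2q-1}dx .
\]

\begin{theorem}\label{domain}
Let $X_n$ be $q$-i.i.d. with a symmetric density $f$. There exist $s_N>0$
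such that $S_N/s_N$ is $q$-convergent if and only if one of the following
holds at infinity:
\begin{itemize}
\item[(i)] $T$ is regularly varying with index $-\alpha$ for some
$\alpha\in(0,2)$;
\item[(ii)] $M$ is slowly varying, in which case we put $\alpha=2$.
\end{itemize}
The limit is then $(q,\alpha)$-stable. Its transform is
$e_q^{-|\xi|^\alpha}$ if $s_N=b_N^{1/(2-q)}$, where $b_N\to\infty$ and,
respectively,
\[
\frac{\pi\,\Gamma(m+\alpha)}
{2m^\alpha\Gamma(m)\Gamma(\alpha)\sin(\pi\alpha/2)}\,NT(b_N)\to1
\qquad\mbox{or}\qquad \frac{qNM(b_N)}{2b_N^2}\to1 .
\]
\end{theorem}

{\it Proof.} Put $Y=Y_f$ and $b_N=s_N^{2-q}$, so that
$F_q[S_N/s_N](\xi)=e_q^{-N\psi(\xi/b_N)}$. Suppose that there is a
$q$-limit. Then $N\psi(\xi/b_N)\to\psi_\infty(\xi)\in[0,\infty]$, where
$\psi_\infty$ is continuous near $0$ and not identically zero. Since $GY$
has a density, $\psi$ is bounded away from zero outside each neighborhood of
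the origin. Hence $b_N\to\infty$. As $\psi\sim-\log\phi$ at the origin, we
obtain
\begin{equation}\label{classical}
\phi(\xi/b_N)^N\to e^{-\psi_\infty(\xi)} .
\end{equation}
By (\ref{gamma}), $GY$ lies in a classical domain of attraction with the
norming constants $b_N$, and $\psi_\infty=\beta|\xi|^\alpha$. Conversely,
(\ref{classical}) with this $\psi_\infty$ yields $q$-convergence, the limit
being a distribution by Proposition \ref{stable}.

According to the classical criterion \cite[XVII.5]{Feller}, $GY$ is
attracted if and only if $T_G(y)=\Pr(G|Y|>y)$ satisfies (i) or
$M_G(y)=\E[(GY)^2;G|Y|\le y]$ satisfies (ii). In these cases, as $\xi\to0$,
\[
1-\phi(\xi)\sim\frac{\pi\,T_G(1/|\xi|)}{2\Gamma(\alpha)\sin(\pi\alpha/2)}
\qquad\mbox{or}\qquad 1-\phi(\xi)\sim\tfrac12\xi^2M_G(1/|\xi|).
\]
It remains to remove the factor $G$. We use the standard theorems on regular
variation \cite[Chapter 1]{BGT}.

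If (i) holds, then $T_G(y)=\E T(y/G)\sim\E G^\alpha\,T(y)$ by Potter's
bounds (Breiman's lemma), and $\E G^\alpha=m^{-\alpha}(m)_\alpha$.
Conversely, the density of $G|Y|$ is
\[
\frac{m^m}{\Gamma(m)}\,y^{m-1}\int_0^\infty e^{-mys}\,dW(s),\qquad
W(s)=\E[|Y|^{-m};|Y|\ge1/s].
\]
Let $T_G$ have index $-\alpha$. The monotone density theorem, in the
variable $y^m$, shows that the Laplace transform above has index
$-m-\alpha$. By Karamata's Tauberian theorem $W$ is regularly varying at $0$
with index $m+\alpha$. Integration by parts gives
\[
\Pr(|Y|\ge y)=\int_{(0,1/y]}s^{-m}dW(s)\sim(1+m/\alpha)\,y^mW(1/y),
\]
which implies (i).

If (ii) holds, then $M_G(y)=\E[G^2M(y/G)]\sim qM(y)$, because $\E G^2=q$.
For the converse recall that slow variation of $M$ is equivalent to
$y^2T(y)=o(M(y))$, and likewise for $M_G$. If $M_G$ is slowly varying, then
\[
y^2T(y)\le\frac{y^2T_G(y)}{\Pr(G\ge1)}=o(M_G(y)),\qquad
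M_G(y)\le qM(y)+y^2T(y).
\]
Hence $y^2T(y)=o(M(y))$. The stated norming constants follow from the
asymptotics of $1-\phi$. \eproof

\begin{remark}\begin{em}
For a locally bounded $f\in H_{q,\alpha}$ we have
$T(y)\sim\mathrm{const}\cdot y^{-\alpha}$, which recovers (\ref{old}). Some
local condition is needed in \cite{UTGS}, since an integrable singularity of
$f$ at a nonzero point can dominate $T$. Theorem \ref{domain} also covers
other normalizations. For instance, $\psi(\xi)=\int_\alpha^2|\xi|^a\,da$
leads to $s_N=(\alpha N/\log N)^H$. Sequences with this $\psi$ exist by
Corollary \ref{cor} below.
\end{em}\end{remark}

\section{Stationary sequences with prescribed $q$-Fourier transforms}

For a finite measure $P$ on $\R^\Z$ and a finitely supported vector $\bu$
put $\hat P(\bu)=\int e^{i\sum u_nx_n}dP$ and $\|\bu\|=\max|u_n|$. We say
that $P$ has \emph{bandwidth} $B$ if $\hat P(\bu)=0$ for $\|\bu\|>B$. Every
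$S_I$ then has a continuous density. We call $P$ \emph{symmetric} if it is
invariant under $x\mapsto-x$.

A probability measure is called \emph{regular} if it is a finite or
countable sum of symmetric shift-invariant measures, each of finite
bandwidth, and the density $g_I$ of every $S_I$ is continuous on
$\R\setminus\{0\}$.

The first lemma modifies the law of a single subset sum.

\begin{lemma}\label{riesz}
Let $Q$ be a symmetric shift-invariant finite measure of bandwidth $B$, and
let $\emptyset\ne I\subset\{1,\dots,\ell\}$. Let
$\chi(x)=\int_{-B}^Be^{iyx}\tilde\chi(y)\,dy$, $\tilde\chi\in L_1$, be even
with $0\le\chi\le1$, and let $\lambda>4B$. Then there is a symmetric
shift-invariant measure $Q'$ of finite bandwidth such that:
\begin{itemize}
\item[(i)] $\hat Q'(\bu)=\hat Q(\bu)$ for $\|\bu\|\le\lambda/2$;
\item[(ii)] the law of $S_J$ is unchanged unless $J$ is a translate of $I$;
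\item[(iii)] the density of $S_I$ is multiplied by
$1+\frac1{2\ell}\chi(x)\cos\lambda x$.
\end{itemize}
\end{lemma}

{\it Proof.} Fix an offset $r\in\{0,\dots,\ell-1\}$ and a phase $\theta$.
The blocks $I_j=I+r+j\ell$, $j\in\Z$, are disjoint. Multiply $Q$ by the
nonnegative function
\[
\prod_{|j|\le n}\big[1+\chi(S_{I_j})\cos(\lambda S_{I_j}+\theta)\big].
\]
The Fourier transform of the result at $\bu$ is the sum, over all choices of
$k_j\in\{-1,0,1\}$, of the terms
\begin{equation}\label{term}
e^{i\theta\sum k_j}\int\hat Q\Big(\bu+\sum_{j:\,k_j\ne0}
(k_j\lambda+y_j)\mathbf 1_{I_j}\Big)\prod_{j:\,k_j\ne0}
\frac{\tilde\chi(y_j)}2\,dy_j .
\end{equation}
Call $I_j$ active if $k_j\neq0$. A term vanishes unless
\begin{equation}\label{support}
|u_i+k_j\lambda|\le2B\ \mbox{ for $i$ in an active block $I_j$},\qquad
|u_i|\le B\ \mbox{ for all other $i$}.
\end{equation}
In particular, $|u_i|\ge\lambda-2B>\lambda/2$ on every active block. So the
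transform at $\bu$ does not depend on $n$ once the blocks meeting the
support of $\bu$ are included. By Kolmogorov's extension theorem the finite
products define a measure $Q_{r,\theta}$. It has bandwidth $\lambda+2B$ and
satisfies (i).

Let $Q'$ be the average of $Q_{r,\theta}$, with $r$ uniform and $\theta$
distributed on $[-\pi,\pi]$ with the density $(1+\cos\theta)/2\pi$. The
shift permutes the offsets cyclically, and $x\mapsto-x$ replaces $\theta$ by
$-\theta$. Hence $Q'$ is shift-invariant and symmetric. Note that
$\E e^{\pm i\theta}=\frac12$ and $\E e^{ik\theta}=0$ for $|k|\ge2$.

Now take $\bu=\xi\mathbf 1_J$ and consider a nonzero term (\ref{term}) with
at least one active block. By (\ref{support}), every active block lies in
$J$, we have $|\xi|>B$, and all nonzero $k_j$ equal $-\mathrm{sgn}\,\xi$.
Since $|\xi|>B$, every point of $J$ lies in an active block. Thus $J$ is the
union of the active blocks, and $|\sum k_j|$ is their number. The term
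disappears after averaging over $\theta$ unless this number is one. This
proves (ii).

For $J=I$ the single active block must be the one with $r=j=0$. That offset
has the weight $1/\ell$, and
$\E\cos(\lambda x+\theta)=\frac12\cos\lambda x$. This proves (iii). \eproof

The second lemma moves $\Phi_{g_I}$ toward a prescribed function.

\begin{lemma}\label{steer}
Let $P$ be regular, $g_I\prec f$, and $t_0,\epsilon,R>0$. Then there is a
regular $P'$ such that:
\begin{itemize}
\item[(i)] $\hat P'(\bu)=\hat P(\bu)$ for $\|\bu\|\le R$;
\item[(ii)] the law of $S_J$ is unchanged unless $J$ is a translate of $I$;
\item[(iii)] the new density $g$ of $S_I$ satisfies $g\prec f$;
\item[(iv)] $\Phi_g(t_0)\ge\Phi_f(t_0)-\epsilon$.
\end{itemize}
\end{lemma}

{\it Proof.} We may assume that $\epsilon<1$ and
$I\subset\{1,\dots,\ell\}$. Choose $0<a<b$ with
$\Phi_{g_I}(a)\ge1-\epsilon/4$ and $\Phi_f(b)\le\epsilon/2$. By Proposition
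\ref{facts}(d) we may enlarge $R$ so that (i) implies
$\Phi_g(a)\ge1-\epsilon/2$. Let $\mathcal R$ be the set of regular measures
satisfying (i)--(iii). It contains $P$. For each of its members the function
$\Delta=\Phi_f-\Phi_g$ is nonnegative, and $\Delta\le\epsilon/2$ outside
$(a,b)$. Put
\[
\mathcal E(g)=\int_0^{2b}\Phi_g(t)\,dt\le2b,\qquad
\kappa=\min\Big(\frac\epsilon{20},\frac1{2\ell}\Big),\qquad
c_0=\frac{\kappa^2a^2\epsilon}{32\,b}.
\]
We show that if a member of $\mathcal R$ has $\Delta(t_0)>\epsilon$, then
another member has $\mathcal E$ larger by at least $c_0$. A member at which
$\mathcal E$ is within $c_0/2$ of its supremum then satisfies (iv).

\emph{Step 1: choice of a level set.} Write $h=h_g$. Let
$(t_1,t_2)\subset(a,b)$ be the component of $\{\Delta>\epsilon/2\}$
containing $t_0$. The function $\Delta$ is locally Lipschitz, with
\[
\Delta'(t)=w\{h>t\}-w\{h_f>t\},\qquad|\Delta'(t)|\le1/t
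\]
almost everywhere. It rises by more than $\epsilon/2$ on $(t_1,t_0)$ and
falls by the same amount on $(t_0,t_2)$. So there are $t'<t''$ in
$(t_1,t_2)$ with $\Delta'(t')-\Delta'(t'')\ge\epsilon/b$. The left side is
at most $w\{t'<h\le t''\}$. Hence the open symmetric set
$O=\{x\ne0:t_1<h(x)<t_2\}$ has $w(O)\ge\epsilon/b$.

Take an even continuous $\chi_0$ with compact support in $O$, such that
$0\le\chi_0\le1$ and $\int\chi_0^2\,dw\ge\epsilon/2b$. Let $Q$ be a finite
partial sum in the decomposition of the current measure. Let $g_Q\le g$ be
the corresponding part of the density, and $h_Q=|x|^mg_Q$. Since $a<h<b$ on
$O$, we have $\int\chi_0^2(h^2-h_Q^2)\,dw\le2b\int(g-g_Q)\,dx$. Thus $Q$ can
be chosen so that
\begin{equation}\label{mass}
\int\chi_0^2h_Q^2\,dw\ge a^2\epsilon/4b .
\end{equation}

\emph{Step 2: a localized oscillation.} Put
$v_\lambda=\kappa g_Q\chi_0(\cos\lambda x-c_\lambda)$, where
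$c_\lambda\in[-1,1]$ is determined by $\int v_\lambda\,dx=0$. By the
Riemann--Lebesgue lemma $c_\lambda\to0$ as $\lambda\to\infty$. The function
$g^\circ=g+2v_\lambda$ is a density with $|g^\circ-g|\le4\kappa g$. We claim
that $\Phi_{g^\circ}\le\Phi_f$.

On the support of $v_\lambda$ both $h$ and $h_{g^\circ}$ lie in the interval
$((1-4\kappa)t_1,(1+4\kappa)t_2)$. For $t$ outside this interval
$\Phi_{g^\circ}(t)=\Phi_g(t)$, by (\ref{Phi3}) and $\int v_\lambda\,dx=0$.
For $t$ inside it, the bound on $\Delta'$ gives
$\Delta(t)\ge\epsilon/2-5\kappa$, while
$\Phi_{g^\circ}(t)\le\Phi_g(t)+4\kappa$. Since $9\kappa<\epsilon/2$, the
claim follows.

Next, $\int_0^{2b}(s-t)_+dt=s^2/2$ for $0\le s\le2b$. Using the
Riemann--Lebesgue lemma and (\ref{mass}) we obtain
\begin{equation}\label{gain}
\mathcal E(g+v_\lambda)-\mathcal E(g)
=\int hv_\lambda\,dx+\frac12\int|x|^mv_\lambda^2\,dx
\ \longrightarrow\ \frac{\kappa^2}4\int\chi_0^2h_Q^2\,dw\ge2c_0 .
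\end{equation}

\emph{Step 3: realization by a stationary measure.} Let $\chi$ be the
convolution of $\chi_0$ with a narrow Fej\'er kernel. It is even, lies in
$[0,1]$, has a continuous compactly supported Fourier transform, and is
uniformly as close to $\chi_0$ as we wish. Apply Lemma \ref{riesz} to $Q$
with the function $2\ell\kappa\chi$, a sufficiently large $B$, and
$\lambda>\max(4B,2R)$. Replacing $Q$ by $Q'$ gives a regular measure that
satisfies (i) and (ii). The new density of $S_I$ is
$g'=g+\kappa g_Q\chi\cos\lambda x$, and
\[
|g'-(g+v_\lambda)|\le\kappa\,(\|\chi-\chi_0\|_\infty+|c_\lambda|)\,g .
\]
Choose first $\chi$ close to $\chi_0$ and then $\lambda$ large. Since
$g+v_\lambda=\frac12(g+g^\circ)$, Proposition \ref{facts}(e) gives
$g'\prec f$. By (\ref{gain}) and Proposition \ref{facts}(a),
$\mathcal E(g')\ge\mathcal E(g)+c_0$. \eproof

\begin{theorem}\label{flex}
Let $\mathcal I$ be a shift-invariant family of nonempty finite subsets of
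$\Z$, and let $f_I$, $I\in\mathcal I$, be symmetric densities with
$f_{I+1}=f_I$. Let $P$ be regular with $g_I\prec f_I$ for all
$I\in\mathcal I$. Then for every $R>0$ there is a symmetric shift-invariant
probability measure $P_\infty$ such that
$\hat P_\infty(\bu)=\hat P(\bu)$ for $\|\bu\|\le R$ and, under $P_\infty$,
every $S_I$ with $I\in\mathcal I$ has a density with
\[
F_q[S_I]=F_q[f_I].
\]
\end{theorem}

{\it Proof.} List the pairs $(I,t)$, with $I\in\mathcal I$ and $t>0$
rational, as a sequence $(I_k,t_k)$ in which each pair occurs infinitely
often. Put $P_0=P$ and $R_0=R$. Obtain $P_k$ from $P_{k-1}$ by Lemma
\ref{steer} with the data $I_k,f_{I_k},t_k,1/k,R_{k-1}$. All the relations
$g_I\prec f_I$ persist. Then choose $R_k\ge R_{k-1}+1$ according to
Proposition \ref{facts}(d), for the law of $S_{I_k}$ under $P_k$, the point
$t_k$ and the error $1/k$.

For $j\ge k$ we have $\hat P_j=\hat P_k$ on $\{\|\bu\|\le R_k\}$. By the
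theorems of L\'evy and Kolmogorov, the finite-dimensional distributions
converge to those of a symmetric shift-invariant $P_\infty$, and
$\hat P_\infty=\hat P_k$ on $\{\|\bu\|\le R_k\}$.

Let $\mu_I$ be the law of $S_I$ under $P_\infty$. Lower semicontinuity gives
$\Phi_{\mu_I}\le\Phi_{f_I}$. The choice of $R_k$ gives
$\Phi_{\mu_{I_k}}(t_k)\ge\Phi_{f_{I_k}}(t_k)-2/k$. Thus $\Phi_{\mu_I}$ and
$\Phi_{f_I}$ agree at the rationals. The first is monotone and the second
continuous, so they agree everywhere. Proposition \ref{facts}(c) completes
the proof. \eproof

\section{Existence of $q$-independent sequences}

Fix an even density $\rho$ whose characteristic function $\hat\rho$ is
smooth and supported in $[-1,1]$. Let $\zeta_n$, $n\in\Z$, be i.i.d. with
this density. The density $\rho_N$ of $\zeta_1+\dots+\zeta_N$ satisfies
\begin{equation}\label{local}
|x|^m\rho_N(x)\le C_0N^{(m-1)/2},\qquad N\ge1 .
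\end{equation}
Indeed, $|\hat\rho(\xi)|\le e^{-c\xi^2}$ and $|\hat\rho'(\xi)|\le C|\xi|$.
Hence the $k$-th derivative of $\hat\rho(\xi/\sqrt N)^N$ is bounded by
$C_k(1+|\xi|)^ke^{-c\xi^2/2}$ uniformly in $N$. Fourier inversion, with
$k=0$ and some $k\ge m$, gives (\ref{local}).

\begin{lemma}\label{noise}
Let $\gamma>0$, and let $\omega\ge0$ be nondecreasing with $\omega(0+)=0$.
There is a positive random variable $V$ with countably many values such that
\[
C_0V^{m-1}\le\gamma,\qquad\Pr(C_0V^{m-1}\le s)\ge\min(1,\omega(s))
\quad(s>0).
\]
If $V$ is independent of $(\zeta_n)$, the law of $(V\zeta_n)$ is regular,
and for $|I|=N$
\[
h_{g_I}\le\gamma N^{(m-1)/2},\qquad
1-\Phi_{g_I}(sN^{(m-1)/2})\ge\min(1,\omega(s)).
\]
\end{lemma}

{\it Proof.} Take $C_0V^{m-1}=2^{-K}\gamma$, where $K\ge0$ is an integer
with $\Pr(K\ge k)=\min(1,\omega(2^{1-k}\gamma))$ for $k\ge1$. Given $V=v$,
the sequence has bandwidth $1/v$, and by (\ref{local}) the density of $S_I$
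is at most $C_0v^{m-1}N^{(m-1)/2}|x|^{-m}$. Averaging over $v$ gives the
first bound and the continuity of $g_I$ away from $0$. The part of $g_I$
coming from the event $\{C_0V^{m-1}\le s\}$ is at most
$sN^{(m-1)/2}|x|^{-m}$. So (\ref{Phi3}) gives the second bound. \eproof

\begin{theorem}\label{existence}
Let $\phi=e_q^{-\psi}>0$ be the $q$-Fourier transform of a symmetric
density. The following are equivalent:
\begin{itemize}
\item[(a)] there is a $q$-i.i.d. sequence with $F_q[X_1]=\phi$;
\item[(b)] for every $N\ge1$, $e_q^{-N\psi}$ is the $q$-Fourier transform of
a symmetric density;
\item[(c)] there is a symmetric, strictly stationary, mutually
$q$-independent sequence with $F_q[X_1]=\phi$.
\end{itemize}
In (c) one can arrange that $S_N/\sqrt N$ converges weakly to a scale
mixture of normal laws.
\end{theorem}

{\it Proof.} Clearly (c) implies (a). If (a) holds, then $e_q^{-N\psi}$ is
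real and has the form (\ref{gamma}). Multiplying the variable $Y$ there by a
fair sign and applying Proposition \ref{range}, we get (b).

Assume (b). Let $f_N$ be the corresponding densities, and put
$Y_N=Y_{f_N}$. We first show that
\begin{equation}\label{small}
\sup_N\Pr(|Y_N|\le y\sqrt N)\to0,\qquad y\to0 .
\end{equation}
The function $\phi$ is the characteristic function of a law with a density,
and $\psi\ge1-\phi$. So $\psi(\xi)\to\infty$ as $|\xi|\to\infty$, and for
each $K$ we have $\psi(\xi)\ge c_K\xi^2$ on $[-K,K]$ with $c_K>0$.
Consequently
\[
N\psi(\xi/\sqrt N)\ge\min\big(c_K\xi^2,\ \inf_{|\eta|>K}\psi(\eta)\big),
\]
and the left side tends to infinity with $|\xi|$, uniformly in $N$. By
dominated convergence,
\[
\E\exp\Big(-\frac{G^2Y_N^2}{2Ny^2}\Big)
=\E\,e_q^{-N\psi(\mathcal N/(y\sqrt N))}\to0,\qquad y\to0,
\]
uniformly in $N$. This implies (\ref{small}).

It follows from (\ref{small}) and (\ref{Phi3}) that
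\[
\omega(s)=2\sup_N\big[1-\Phi_{f_N}(sN^{(m-1)/2})\big]
\le2\sup_N\E\min\big(1,s|Y_N/\sqrt N|^{-m}\big)\to0,\qquad s\to0 .
\]
Choose $\gamma$ with $\omega(2\gamma)\le1$, and let $P$ be the law of
$(V\zeta_n)$ from Lemma \ref{noise}. Let $|I|=N$, let $g'$ be a density with
$|g'-g_I|\le g_I/2$, and write $t=sN^{(m-1)/2}$. If $s\ge2\gamma$, then
$\Phi_{g'}(t)=0$. If $s<2\gamma$, then
\[
1-\Phi_{g'}(t)\ge\tfrac12\big(1-\Phi_{g_I}(t)\big)\ge\tfrac12\omega(s)
\ge1-\Phi_{f_N}(t).
\]
Thus $g_I\prec f_{|I|}$ for every $I$. Theorem \ref{flex}, with
$\mathcal I$ the family of all nonempty finite sets, gives (c).

Finally, at each fixed point the characteristic function of $S_N/\sqrt N$ is
the same under $P_\infty$ and under $P$ for large $N$. The last assertion
follows from the classical central limit theorem. \eproof

\begin{corollary}\label{cor}
For every $\psi$ in Proposition \ref{stable} there is a stationary mutually
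$q$-independent sequence with $F_q[X_1]=e_q^{-\psi}$. In particular, such
sequences of $(q,\alpha)$-stable variables exist for all $1<q<2$ and
$0<\alpha\le2$.
\end{corollary}

Indeed, $N\psi$ has the same form as $\psi$. For $\psi=|\xi|^\alpha$ the
variable $S_N/N^H$ is $(q,\alpha)$-stable for every $N$. Yet in our
construction it tends to $0$ in probability, because $H>1/2$. Hence the weak
convergence asserted in Corollary IV.4 of \cite{UTGS} does not follow from
its hypotheses.

\begin{remark}\begin{em}
Condition (b) is a real restriction. By (\ref{two}) and Proposition
\ref{range}, $\phi=\frac12[(1+\xi^2)^{-m}+(1+2\xi^2)^{-m}]$ is a positive
$q$-Fourier transform. It has a simple zero $\xi_0$ with
$\mathrm{Re}\,\xi_0>0$, given by $(1+2\xi_0^2)/(1+\xi_0^2)=e^{i\pi/m}$.
Every $q$-Fourier transform is analytic in this half-plane. If
$\phi_2=\phi\otimes_q\phi$ were one, the identity
$\phi^{1/m}=2-(\phi/\phi_2)^{1/m}$ would continue analytically to a
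punctured neighborhood of $\xi_0$. Then $\phi/\phi_2$ would be analytic and
nonzero at $\xi_0$, and $\phi^{1/m}$ would be analytic there. This is
impossible for $m>1$.
\end{em}\end{remark}

\section{Scaling limits of stationary $q$-independent sequences}

Fix $\alpha\in(0,2]$. Let $f_*$ be the density with transform
$e_q^{-|\xi|^\alpha}$ built in Proposition \ref{range}, let $X_*$ have this
density, and put $\Phi_*=\Phi_{f_*}$. Then $N^HX_*$ has the transform
$e_q^{-N|\xi|^\alpha}$.

Denote by $\mathcal K$ the class of symmetric processes $L(\tau)$,
$\tau\ge0$, which are $H$-self-similar, have stationary increments, and
satisfy
\begin{equation}\label{K}
\Phi_{L(1)}\le\Phi_* .
\end{equation}
Call a process \emph{attainable} if it is the limit, in finite-dimensional
distributions, of $S_{\lfloor N\tau\rfloor}/s_N$ for a symmetric stationary
$q$-i.i.d. sequence with $F_q[S_N/s_N]\to e_q^{-|\xi|^\alpha}$.

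\begin{theorem}\label{limits}
Every attainable process belongs to $\mathcal K$. Conversely, let
$L\in\mathcal K$, $0<c<1$ and $0<p\le\frac12$. Let $\vartheta$ be
independent of $L$, with $\Pr(\vartheta=0)=p$ and $\Pr(\vartheta=c)=1-p$.
Then $\vartheta L$ is attainable by a sequence of $(q,\alpha)$-stable
variables with $s_N=N^H$. Consequently, $\mathcal K$ is the closure of the
set of attainable processes under convergence of finite-dimensional
distributions.
\end{theorem}

{\it Proof.} Let $L$ be attainable. By (\ref{classical}) the sequence $b_N$
is regularly varying with index $1/\alpha$, so $s_N$ has index $H$. By
stationarity a bounded number of summands is negligible after division by
$s_N$. Lamperti's argument \cite{Lamperti} then shows that $L$ is
$H$-self-similar with stationary increments. Proposition \ref{range}(b) and
(\ref{Phi3}) give $\Phi_{S_N/s_N}\to\Phi_*$, and lower semicontinuity gives
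(\ref{K}).

For the converse choose $\eta\in(0,1)$ with $r=c^{m-1}(1-\eta)^{-m}<1$. Put
$\omega=(2/p)(1-\Phi_*)$. Choose $t_0>0$ with $\omega(t_0)\le1$, and then
$\gamma>0$ with
\begin{equation}\label{choice}
\gamma(1+\eta^{-m})\le(1-r)t_0 .
\end{equation}
Take $V$ from Lemma \ref{noise}, and define $v$ by $C_0v^{m-1}=\gamma$.
Extend the unit increments of $L$ to a stationary sequence
$(\ell_n)_{n\in\Z}$, independent of $(\zeta_n)$. Let $P$ be the mixture,
with the weights $p$ and $1-p$, of the laws of
\[
(V\zeta_n)\qquad\mbox{and}\qquad(c\,\ell_n+v\zeta_n).
\]
The second law has bandwidth $1/v$, so $P$ is regular. Let
$g=pg_0+(1-p)g_1$ be the density of $S_N/N^H$ under $P$. We show that
$g\prec f_*$.

Since $H>1/2$, Lemma \ref{noise} gives $g_0\le\gamma|x|^{-m}$ and
$1-\Phi_{g_0}\ge\min(1,\omega)$. Further, $g_1$ is the density of
$Z=cL(1)+D$, where $D$ is independent of $L(1)$ and, by (\ref{local}), has a
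density at most $\gamma|x|^{-m}$. Let $\varphi$ be as in (\ref{Phi}).
Conditioning on $L(1)$, we find
\[
\E[\varphi(Z);|D|>\eta|Z|]\le\gamma\eta^{-m}\int\varphi\,dw .
\]
For fixed $D$, the function
$y\mapsto\varphi(y+D)\mathbf 1\{|D|\le\eta|y+D|\}$ vanishes at $0$ and has
$w$-integral at most $(1-\eta)^{-m}\int\varphi\,dw$. By (\ref{K}),
$\Phi_{cL(1)}(c^{m-1}t)\le\Phi_*(t)$. Conditioning on $D$ therefore gives
\[
\E[\varphi(Z);|D|\le\eta|Z|]\le\Phi_*(t)+rt\int\varphi\,dw .
\]
Adding the two estimates, we obtain
\begin{equation}\label{blur}
\Phi_{g_1}(rt+\gamma\eta^{-m})\le\Phi_*(t),\qquad t>0 .
\end{equation}

Let $g'$ be a density with $|g'-g|\le pg$. Then
$\frac p2g_0\le g'\le g_1+\gamma|x|^{-m}$. For $t\ge t_0$, (\ref{choice})
and (\ref{blur}) give $\Phi_{g'}(t)\le\Phi_{g_1}(t-\gamma)\le\Phi_*(t)$. For
$t<t_0$ we have $1-\Phi_{g'}(t)\ge\frac p2\omega(t)=1-\Phi_*(t)$. Hence
$g\prec f_*$.

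Strict majorization is preserved by a common change of scale. So Theorem
\ref{flex} applies to the family of intervals, with $f_I$ the density of
$|I|^HX_*$. It produces a stationary $q$-i.i.d. sequence of
$(q,\alpha)$-stable variables.

A joint characteristic function of finitely many variables
$S_{\lfloor N\tau_j\rfloor}/N^H$ is a value $\hat P_\infty(\bu)$ with
$\|\bu\|=O(N^{-H})$. For large $N$ it equals $\hat P(\bu)$. Under $P$ the
sums of the $\zeta_n$ are of order $\sqrt N=o(N^H)$, so the limit is
$\vartheta L$. Finally, $\vartheta L\to L$ as $c\to1$ and $p\to0$, and
$\mathcal K$ is closed by lower semicontinuity. \eproof

Taking $\varphi=\mathbf 1\{|\cdot|>x\}$ and $t=h_{f_*}(x)$ in (\ref{Phi}),
we see that (\ref{K}) implies $\Pr(|L(1)|>x)\le\Pr(|X_*|>x)$. Thus the
monotone stable density bounds the tails of all possible limits. The next
proposition exhibits many limits with absolutely continuous marginals.

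\begin{proposition}\label{levy}
Let $0<\alpha<2$, and let $L$ be the classical symmetric stable L\'evy
motion of index $1/H$. For every $\epsilon>0$ there is a random variable
$V\in(0,\epsilon)$, independent of $L$, such that $VL$ is attainable by a
mutually $q$-independent sequence with $F_q[X_1]=e_q^{-|\xi|^\alpha}$.
\end{proposition}

{\it Proof.} Start from $V(\ell_n+\zeta_n)$, where $\ell_n$ are the unit
increments of $L$, $V$ has countably many values, and the three ingredients
are independent. For $|I|=N$ let $k_N$ be the density of
$N^{-H}\sum_I(\ell_n+\zeta_n)$. This variable is a copy of $L(1)$ plus an
independent term whose fourth moment is bounded in $N$. Hence
$k_N(x)\le C\min(1,|x|^{-1-1/H})$ uniformly in $N$. In particular
$k_N\le C/|x|$, so the starting law is regular and
$h_{k_N}\le C|x|^{m-1}$. As $H(m-1)=m/\alpha$, we get
$\Phi_{k_N}(t)\le C_1t^{-\alpha/m}$. By convexity the density $g$ of
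$S_I/N^H$ satisfies
\[
\Phi_g(t)\le\E\min\big(1,\ C_1(V^{m-1}/t)^{\alpha/m}\big).
\]

Choose $t_0$ with $\Phi_*(t_0)\ge\frac34$. The proof of Theorem
\ref{domain} shows that $\Pr(|Y_{f_*}|>y)\sim\mathrm{const}\cdot
y^{-\alpha}$, so $\Phi_*(t)\ge c_1t^{-\alpha/m}$ for $t\ge t_0$. By the
first part of Lemma \ref{noise} we can choose $V<\epsilon$ so that
\[
2\Phi_g(t/2)\le\Phi_*(t)\quad(t\ge t_0),\qquad
\Pr\big(C_1(V^{m-1}/t)^{\alpha/m}\le\tfrac12\big)\ge4(1-\Phi_*(t))
\quad(t<t_0).
\]
The second inequality gives $1-\Phi_g\ge2(1-\Phi_*)$ on $(0,t_0)$. If
$g/2\le g'\le2g$, then $\Phi_{g'}(t)\le2\Phi_g(t/2)$ and
$1-\Phi_{g'}\ge\frac12(1-\Phi_g)$. Hence $g\prec f_*$. Apply Theorem
\ref{flex} to all nonempty finite sets, and identify the limit as in Theorem
\ref{limits}. \eproof

Letting $\epsilon\to0$, we obtain infinitely many different weak limits of
$S_N/N^H$. The corresponding sequences have the same $q$-Fourier transform
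for each subset sum.

\section{Ergodicity and some conjectures}

Our construction uses random scales, offsets and phases shared by the whole
sequence, and it does not give ergodicity. In part of the parameter range
this cannot be avoided.

\begin{proposition}
If $\alpha<q-1$, no stationary ergodic sequence of $(q,\alpha)$-stable
variables is mutually $q$-independent.
\end{proposition}

{\it Proof.} Suppose that such a sequence exists, with the marginal density
$f$ and $F_q[f]=e_q^{-|\xi|^\alpha}$. By the ergodic theorem,
$\E(n^{-1}\sum_{k\le n}e^{i\xi X_k})^N\to(\E e^{i\xi X_1})^N$. Terms with
repeated indices are negligible. So the convolution power $f^{*N}$ is a weak
limit of mixtures of the laws of $S_I$ with $|I|=N$. Proposition
\ref{facts}(a) gives $\Phi_{f^{*N}}(t)\le\Phi_*(tN^{-m/\alpha})$.

Write $f=f_1+f_2$ with $0\le f_1\le C$, $f_2\ge0$ and $\int f_2\le\frac12$.
Then $f^{*N}\le f_2^{*N}+2C$, and (\ref{Phi3}) gives
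$1-\Phi_{f^{*N}}(t)\le2^{-N}+C't^{1/m}$.

On the other hand, $GY_{f_*}$ has the law of $G^{1/\alpha}$ times an
independent classical $\alpha$-stable variable, and
$\Pr(G\le u)\le C''\min(1,u^m)$. Therefore
\[
1-\Phi_*(y^m)\ge\Pr(G|Y_{f_*}|\le y)/C''\ge c\,y^{m\alpha},\qquad0<y\le1 .
\]
Taking $t=2^{-mN}$ we obtain $(1+C')2^{-N}\ge c\,N^{-m}2^{-m\alpha N}$. This
fails for large $N$, since $m\alpha<1$. \eproof

\vspace{.2cm}
{\bf Some conjectures.} Theorem \ref{existence} prescribes the transform of
the marginal density. It does not prescribe the density itself, which may be
very irregular and need not belong to $H_{q,\alpha}$. Theorem \ref{limits}
identifies the attainable processes only up to closure. In particular, we do
not know for which parameters $\mathcal K$ contains a process with a
$(q,\alpha)$-stable marginal. It does for $H=1$, namely $L(\tau)=\tau X_*$.
We have no proof of the following statements.

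\begin{conjecture}
If $q-1<\alpha\le2$, there is a stationary ergodic mutually $q$-independent
sequence of $(q,\alpha)$-stable variables.
\end{conjecture}

\begin{conjecture}
If $0<\alpha<2$, the $(q,\alpha)$-stable marginal density in Corollary
\ref{cor} can be chosen in $H_{q,\alpha}$.
\end{conjecture}

\end{document}
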